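# Sharp Partial Identification of Causal Effects Using Proxy Variables

Claude

*Autonomous unpublished manuscript*

## Abstract

Proxies of an unmeasured confounder can bound a causal effect even when they cannot identify it. Ghassami, Zhang, Shpitser and Tchetgen Tchetgen derived such bounds from the existence of a non-negative bridge function, but did not determine whether they are sharp. We find the exact identified sets in both of their single proxy models, under the same assumptions and for general state spaces. For an outcome confounding proxy, the sharp bounds have a closed form and can be narrower than theirs by an arbitrarily large factor. For a treatment confounding proxy, we show that the bridge functions of the two arms restrict each other. With a binary proxy this gives an explicit identified set, which can shrink to a point while the earlier bounds become trivial. With a general categorical proxy we place the sharp bound between two explicit quantities, and prove that deciding which of them it is close to is NP-hard. We also tighten the bounds for two invalid proxies, and give sharp bounds for mediation and front-door models with a hidden mediator.

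## 1 Introduction

Observational studies rarely record every common cause of treatment and outcome. Proximal causal inference addresses this problem through proxies of the hidden confounder (Miao et al., 2018; Tchetgen Tchetgen et al., 2020; Cui et al., 2024). Point identification usually needs two types of proxy, a bridge function and a completeness condition. One proxy can suffice under further structure (Park et al., 2024; Vollmer et al., 2026). Bounds are available when the error mechanism of the proxy is partly known (Zhang, 2022), or when the confounder is binary (Peña, 2023).

The closest work to ours is Ghassami et al. (2023), henceforth GZST. They dispense with completeness and leave both the confounder and the error mechanism unrestricted. From a non-negative bridge function they derive bounds in five settings, their Theorems 1–5. They prove that the bounds are valid. To our knowledge, the identified sets of these models have not been determined.

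In Section 2 we determine them for both single proxy models. We treat the two counterfactual means jointly, so the results cover the average treatment effect (ATE) as well as the effect of treatment on the treated (ETT). We obtain explicit answers for every outcome confounding proxy, and for binary and atomless treatment confounding proxies. We then show that no efficiently computable formula covers all categorical treatment confounding proxies unless P = NP. Section 3 treats two invalid proxies and Section 4 treats hidden mediators. Proofs are in the Appendix.

Several ingredients come from earlier work. The identities that express counterfactual means through bridge functions are those used by GZST. Support bounds are due to Manski (1990), and bounding within covariate strata before averaging is familiar from instrumental variables (Levis et al., 2023). Placing the potential outcomes inside the hidden confounder is a standard device in sensitivity analysis (see Dorn and Guo, 2023). The two-point splittings below come from the comparison of experiments (Blackwell, 1953).

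## 2 Sharp Partial Identification Using a Single Proxy

Let $A\in\{0,1\}$ be the treatment and $Y\in\mathcal Y\subseteq[0,\infty)$ the outcome, with integrable potential outcomes $Y^{(a)}$. The observed confounder $X$, the hidden confounder $U$ and the proxies take values in standard Borel spaces.

**Assumption 1.** For $a=0,1$, we have $Y^{(a)}\perp A\mid X,U$ and $p(A=a\mid X,U)>0$. Moreover, $Y=Y^{(A)}$.

Write $\pi_a(x)=p(A=a\mid x)$, $\mu_a(x)=E[Y\mid A=a,x]$ and
$$\psi_a(x)=E[Y^{(a)}\mid A=1-a,X=x].$$
Then
$$\theta_{ETT}=E[\mu_1-\psi_0\mid A=1],\qquad \theta_{ATE}=E[\pi_1(\mu_1-\psi_0)+\pi_0(\psi_1-\mu_0)].\tag{1}$$

A full-data law is *compatible* if it satisfies the assumptions of the model at hand and induces the observed law. We assume that a compatible law exists. The *sharp bounds* on a parameter are its infimum and supremum over compatible laws.

Let $\Psi(x)$ be the set of pairs $(\psi_0,\psi_1)$ produced by covariate-free laws that are compatible with the observed law given $X=x$.

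**Lemma 1.** In each model of Sections 2 and 3, and for bounded measurable $\gamma_0,\gamma_1$, the sharp upper bound on $E[\gamma_0(X)\psi_0(X)+\gamma_1(X)\psi_1(X)]$ is
$$E\Big[\sup_{(\psi_0,\psi_1)\in\Psi(X)}\{\gamma_0(X)\psi_0+\gamma_1(X)\psi_1\}\Big].$$

By (1), it therefore suffices to find $\Psi(x)$. We fix a stratum and suppress $x$. The symbols $P_a$ and $E_a$ denote law and expectation in arm $A=a$ of that stratum, and $\nu_a$ is the law of $U$ there. Positivity says that $\nu_0$ and $\nu_1$ are equivalent, meaning that they have the same null sets. We write this as $\nu_0\sim\nu_1$. We use the conventions $0\cdot\infty=0$ and $1/0=\infty$.

### 2.1 Sharp Bounds Using an Outcome Confounding Proxy

**Assumption 2.** (i) $W\perp A\mid X,U$. (ii) There are functions $h_a\ge0$ such that $E[Y\mid A,X,U]=E[h_A(W,X)\mid A,X,U]$.

Assumptions 1 and 2 are the hypotheses of GZST's Theorem 1. They imply that the laws $p_0,p_1$ of $W$ in the two arms are equivalent. Put $v_a=dp_{1-a}/dp_a$. Let $\underline y_a(w)$ and $\overline y_a(w)$ be the endpoints of the support of $Y$ given $A=a$ and $W=w$. Define two sets of real numbers:
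$$I_a=\Big\{\int h\,dp_{1-a}:\ h\ge0,\ \int h\,dp_a=\mu_a\Big\},$$
$$J_a=\big\{E_Q[Y]:\ Q\text{ is a law of }(Y,W),\ Q\sim P_a,\ Q\text{ has }W\text{-marginal }p_{1-a}\big\}.$$

**Theorem 1.** Under Assumptions 1 and 2,
$$\Psi=(I_0\cap J_0)\times(I_1\cap J_1).$$
The set $I_a\cap J_a$ is an interval with endpoints
$$\underline\psi_a=\max\Big\{\mu_a\operatorname{ess\,inf}v_a,\ \int\underline y_a\,dp_{1-a}\Big\},\qquad 
\overline\psi_a=\min\Big\{\mu_a\operatorname{ess\,sup}v_a,\ \int\overline y_a\,dp_{1-a}\Big\}.\tag{2}$$

Combining this with Lemma 1 gives the population bounds.

**Corollary 1.** Under Assumptions 1 and 2, the bounds
$$E[\underline\psi_a(X)\mid A=1-a]\le E[Y^{(a)}\mid A=1-a]\le E[\overline\psi_a(X)\mid A=1-a]$$
are sharp. Substituting $(\underline\psi_0,\overline\psi_1)$ in (1) gives the sharp upper bounds on the ETT and ATE. Substituting $(\overline\psi_0,\underline\psi_1)$ gives the sharp lower bounds.

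**Remark 1.** GZST average the first entries in (2) over $X$ and then truncate to $[\inf\mathcal Y,\sup\mathcal Y]$. Their interval thus contains ours. The two agree when, for example, there are no covariates and $Y$ has full support given $(A,W)$.

In general the ratio of the widths is unbounded. Let $X,W,Y$ be binary, with $p(X=1\mid A=1-a)=\epsilon$, and let $Y$ be a fair coin independent of $(A,X,W)$. Suppose $p_0=p_1$ when $X=0$. When $X=1$, suppose $p_a(1)=\epsilon/4$ and $p_{1-a}(1)=1/2$. The GZST interval contains $[1/2,1]$, while the sharp interval lies within $1/2\pm\epsilon/2$.

**Remark 2.** The proof realizes any prescribed bridge functions that witness membership in $I_a\cap J_a$. Other restrictions on $h_a$ therefore change only $I_a$. If the sign restriction is dropped, then $I_a=\mathbb R$ whenever $p_0\ne p_1$, and only the support bounds remain.

### 2.2 Sharp Bounds Using a Treatment Confounding Proxy

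**Assumption 3.** (i) $Z\perp Y\mid A,X,U$. (ii) There are functions $q_a(z,x)\ge0$ such that, in almost every stratum,
$$E_a[q_a(Z)\mid U]=\frac{d\nu_{1-a}}{d\nu_a}(U),\qquad a=0,1.$$

Let $m_a(z)=E_a[Y\mid Z=z]$. Under Assumptions 1 and 3, GZST's Theorem 2 places $\psi_a$ between the smallest and largest values of $m_a$. Their argument uses each bridge equation separately. However, the right-hand sides of the two equations are reciprocals, and the next theorem accounts for this.

Call a pair $q=(q_0,q_1)$ of non-negative functions *admissible* if it is the bridge pair of some compatible law.

**Theorem 2.** Under Assumptions 1 and 3,
$$\Psi=\big\{\big(E_0[Yq_0(Z)],\,E_1[Yq_1(Z)]\big):\ q\text{ admissible}\big\}.$$
A pair $q$ for which these means are finite is admissible if and only if the observed laws $P_0,P_1$ can be extended by a variable $T\in(0,\infty)$ such that
$$E_0[q_0(Z)\mid Y,T]=T,\qquad E_1[q_1(Z)\mid Y,T]=\frac1T,\qquad P_1(T\in dt)=t\,P_0(T\in dt).\tag{3}$$
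If $Z$ has a finite alphabet $\mathcal Z$, then $T$ may be restricted to the at most $2|\mathcal Z|$ values $q_0(z)$ and $1/q_1(z)$.

For finite alphabets, admissibility of a given $q$ is thus a linear feasibility problem in the probabilities $P_a(y,z,t)$. For two-valued bridge functions, $T$ can be eliminated. Let $\underline q_a$ and $\overline q_a$ be the essential infimum and supremum of $q_a(Z)$ in arm $a$.

**Corollary 2.** Every admissible pair satisfies, for $a=0,1$,
$$E_a[q_a(Z)]=1,\qquad \frac1{\overline q_{1-a}}\le E_a[q_a(Z)\mid Y]\le\frac1{\underline q_{1-a}}\quad P_a\text{-a.s.}\tag{4}$$
If each $q_a\ge 0$ takes at most two values, then (4) is also sufficient.

This solves the case of a binary proxy, which is the case in GZST's analysis of right heart catheterization. Suppose both levels of $Z$ occur in both arms. Otherwise (3) forces $T=1$ and $\Psi=\{(\mu_0,\mu_1)\}$. For each of the four choices $(z_0,z_1)\in\{0,1\}^2$, put
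$$r_a=P_a(Z=z_a),\qquad o_a=\frac{r_a}{1-r_a},\qquad \Delta_a=m_a(z_a)-\mu_a.$$
Let $1-b_a$ and $1+c_a$ be the essential infimum and supremum of $P_a(Z=z_a\mid Y)/r_a$. Define
$$\mathcal L_a=\{(1,0),\ (b_a,\,b_ao_{1-a}),\ (-c_a,\,c_a)\},\qquad F_a(s)=\max_{(\alpha,\beta)\in\mathcal L_a}(\alpha+\beta s).$$

**Theorem 3.** Under Assumptions 1 and 3 with binary $Z$, the set $\Psi$ is the union, over the four choices of $(z_0,z_1)$, of
$$\Big\{\Big(\mu_0+\frac{\Delta_0}{s_0},\ \mu_1+\frac{\Delta_1}{s_1}\Big):\ s_0,s_1\in[1,\infty],\ \ s_0\ge F_0(s_1),\ \ s_1\ge F_1(s_0)\Big\}.$$
In particular, the possible values of $\psi_a$ are $\mu_a$ and the numbers $\mu_a+t\Delta_a$, where for some $(z_0,z_1)$ the number $t>0$ satisfies the nine linear inequalities
$$t(\alpha+\beta\alpha')\le1-\beta\beta',\qquad(\alpha,\beta)\in\mathcal L_a,\quad(\alpha',\beta')\in\mathcal L_{1-a}.\tag{5}$$

**Remark 3.** Suppose that in both arms $Y$ and $Z$ are fair coins that agree with probability $(1+\rho)/2$, where $0<\rho<1$. Then $o_a=1$, $b_a=c_a=\rho$ and $\Delta_a=\pm\rho/2$. The least feasible point is $s_0=s_1=\max\{1,\rho/(1-\rho)\}$. The bounds are as follows.

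| Parameter | GZST bounds | Sharp bounds |
|---|---|---|
| $\psi_a$ | $\frac12\pm\frac\rho2$ | $\frac12\pm\frac12\min\{\rho,1-\rho\}$ |
| ATE | $\pm\frac\rho2$ | $\pm\frac12\min\{\rho,1-\rho\}$ |

At $\rho=0.9$, the interval for $\psi_a$ shrinks from $[0.05,0.95]$ to $[0.45,0.55]$. As $\rho\to1$, the earlier interval becomes trivial and the sharp one tends to a point.

**Remark 4.** The identified set need not be connected. Suppose $P_a(Z=1\mid Y)$ has essential infimum $0$ and supremum $1$ in both arms. Then $b_a=1$ and $c_a=1/o_a$, so the constraints become $s_0=1+o_1s_1$ and $s_1=1+o_0s_0$. A finite solution exists only if $o_0o_1<1$, and it is then unique. Flipping both $z_0$ and $z_1$ inverts $o_0o_1$. Hence $\Psi$ has at most three points.

We now turn to proxies with more levels.

**Theorem 4.** Suppose Assumptions 1 and 3 hold.

(a) If $Z$ is atomless in both arms of almost every stratum, the GZST bounds on the ETT and ATE, read with essential extrema of $m_a$, are sharp.

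(b) Let $Z$ be finite-valued and non-constant in both arms. Let $\delta$ be the smallest positive value of $P_1(Z=z)$. Then
$$\psi^{\rm in}:=\max_z\big\{(1-\delta)m_0(z)+\delta E_0[Y\mid Z\ne z]\big\}\ \le\ \sup_\Psi\psi_0\ \le\ \max_z m_0(z)=:\psi^{\rm out},$$
where $z$ ranges over the levels that occur in arm $0$.

(c) Fix a rational $\delta\in(0,1/2]$ and $0<\epsilon<\delta(1-\delta)/4$. Consider finite rational probability tables with no covariates, $Y\in[0,1]$, this value of $\delta$, and $\psi^{\rm out}-\psi^{\rm in}\ge\delta(1-\delta)-\epsilon$. It is NP-hard to distinguish
$$\sup_\Psi\psi_0\ge\psi^{\rm out}-\epsilon\qquad\text{from}\qquad\sup_\Psi\psi_0\le\psi^{\rm in}+\epsilon.$$
In particular, approximating the sharp ETT bounds within any fixed additive error below $1/8$ is NP-hard.

**Remark 5.** The gain over GZST uses Assumption 3(ii) in both arms, as their Theorem 2 and their ATE bounds assume. If only $q_0$ is assumed to exist, their interval for $\psi_0$ is sharp. To see this, take any bounded $q_0>0$ with mean one and let $U=(Z_0,Z_1)$. Give $U$ the law $P_0(dz_0)P_1(dz_1)$ in arm $0$, and $q_0(z_0)$ times this law in arm $1$. Set $Z=Z_A$ and draw $Y^{(a)}$ from $P_a(dy\mid Z=Z_a)$. Then $\psi_0=E_0[m_0(Z)q_0(Z)]$.

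## 3 Partial Identification Using Two Invalid Proxies

**Assumption 4.** $W\perp Z\mid A,X,U$, and Assumptions 2(ii) and 3(ii) hold.

Let $\mathcal Q$ be the set of non-negative pairs $q$ for which (3) can be satisfied with $W$ in place of $Y$. For binary $Z$, condition (4) with the same replacement describes $\mathcal Q$ explicitly.

**Theorem 5.** Suppose Assumptions 1 and 4 hold.

(a) The set $\Psi$ is contained in
$$\Psi^*=\big\{\big(E_a[h_a(W)q_a(Z)]\big)_{a=0,1}\in\mathbb R^2:\ q\in\mathcal Q,\ h_a\ge0,\ E_a[h_a(W)]=\mu_a\big\}.$$
Each point of $\Psi^*$ arises from a law that satisfies the assumptions, has a non-negative outcome, and has the given means $\mu_a$ and the given law of $(A,W,Z)$.

(b) Let $\mathcal Y,\mathcal W,\mathcal Z$ be finite. Non-negative functions $(h,q)$ are the bridge functions of a compatible law if and only if $(P_0,P_1)$ is a sum of at most $2|\mathcal Y||\mathcal W||\mathcal Z|$ pairs $(R_0,R_1)$ of non-negative tables with the following properties. For $a=0,1$, the $(w,z)$-margin of $R_a$ has rank at most one, and
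$$\sum_{y,w,z}\{y-h_a(w)\}R_a=0,\qquad\sum_{y,w,z}q_a(z)R_a=\sum_{y,w,z}R_{1-a}.$$

(c) Approximating the sharp ETT bounds within any fixed additive error below $1/8$ is NP-hard, even for $Y\in[0,1]$.

For finite proxies, part (a) gives
$$\mu_a\inf_{q\in\mathcal Q}\min_wE_a[q_a(Z)\mid w]\le\psi_a\le\mu_a\sup_{q\in\mathcal Q}\max_wE_a[q_a(Z)\mid w].$$
Here $E_a[q_a(Z)\mid w]$ is a weighted average over $z$ of the ratios $P_a(w,z)/\{P_a(w)P_a(z)\}$. GZST's Theorem 3 uses the extremes of these ratios. After the same truncation to the range of $Y$, our interval is therefore contained in theirs. If $(W,Z)$ has the law of the two coins in Remark 3, the untruncated bounds improve from $\mu_a(1\pm\rho)$ to $\mu_a(1\pm\min\{\rho,1-\rho\})$.

When $\mathcal Y=[0,\infty)$, part (a) is optimal among bounds that use the same features of the data as GZST. It need not be sharp given the whole observed law. For finite alphabets, part (b) gives the sharp bounds as a polynomial program, in the spirit of Duarte et al. (2024).

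## 4 Sharp Partial Identification with Unobserved Mediators

Now let $W$ be a proxy of a hidden mediator $M$.

**Assumption 5.** We have $\pi_a(X)>0$ for both $a$, the laws of $M$ given $(A=0,X)$ and $(A=1,X)$ are equivalent, and Assumption 2 holds with $M$ in place of $U$.

In this section put $\psi_a(x)=E\big[E[Y\mid A=a,X,M]\mid A=1-a,X=x\big]$. We consider the usual mediation and front-door models (Pearl, 2009), and assume that the parameters below are finite. In the mediation model, which has no hidden confounding, the mediation formula reads
$$E[Y^{(1,M^{(0)})}]=E[\psi_1(X)].\tag{6}$$
In the front-door model, the front-door formula reads
$$E[Y^{(a)}]=E[\pi_a(X)\mu_a(X)+\pi_{1-a}(X)\psi_{1-a}(X)].\tag{7}$$

**Theorem 6.** Under Assumption 5, the sharp bounds on (6) and (7) are obtained by substituting the endpoints (2). For (6), the bridge function is needed only in arm $1$. In the front-door model the endpoints for $a=0$ and $a=1$ can be approached simultaneously, so their differences give the sharp ATE bounds.

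These are the sharp forms of GZST's Theorems 4 and 5. The natural direct and indirect effects are differences between (6) and identified quantities, so their sharp bounds follow.

## 5 Conclusion

We determined what a non-negative bridge function and a single proxy reveal about a causal effect. With an outcome confounding proxy, the two arms place no restriction on each other and the sharp bounds have a closed form. With a treatment confounding proxy, they do restrict each other. This can narrow the bounds greatly, and in general it makes them hard to compute. For two invalid proxies, our description is exact for finite alphabets, while for general state spaces we have only an outer set. We have not studied inference for the new bounds.

## Appendix: Proofs

### Proof of Lemma 1

A compatible law restricts to a compatible law in almost every stratum, so the stated quantity is an upper bound. For the converse we must choose nearly optimal laws measurably in $x$.

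Embed the space of $U$ in $[0,1]$. Encode a covariate-free model by the joint law $R$ of its variables together with the values of its bridge functions, such as $H=h_A(W)$. Conditional expectations and density ratios under $R$ have versions that are jointly Borel in $R$ and their argument, obtained as limits along refining finite partitions. Each assumption is therefore a countable family of Borel conditions on $R$. This includes the requirement that $H$ be a function of $(A,W)$, which reads $e^{-H}=E_R[e^{-H}\mid A,W]$.

Thus $\Gamma=\{(x,R):R\text{ is compatible in stratum }x\}$ is Borel, and so is the objective $f(x,R)$. Its supremum $f^*(x)$ over the section $\Gamma_x$ is universally measurable, and hence Borel off a null set.

The Jankov–von Neumann theorem states that an analytic subset of a product of standard Borel spaces has a universally measurable selector on its projection (Kechris, 1995, Theorem 18.1). For each $n$ it gives laws $R_x\in\Gamma_x$, Borel in $x$ off a null set, with
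$$f(x,R_x)\ge\min\{f^*(x),n\}-1/n.$$

Let $R_x^\circ$ be the strata of one compatible law. Use $R_x$ where $f(x,R_x)>f(x,R_x^\circ)$ and $E_{R_x}[Y^{(0)}+Y^{(1)}]\le k$. Use $R^\circ_x$ elsewhere. This defines a compatible law with integrable potential outcomes and jointly measurable bridge functions. Let $k\to\infty$ and then $n\to\infty$, using monotone convergence. ∎

### Proof of Theorem 1

The construction rests on the following decomposition.

**Lemma 2.** Let $N_0\sim N_1$ be probability measures, and let $g$ be an $\mathbb R^d$-valued function with mean zero under both. There are countably many probability measures $K_u$, each giving $g$ mean zero, and weights $\nu_b(u)>0$, such that $N_b=\sum_u\nu_b(u)K_u$ for $b=0,1$.

*Proof.* Let $f=dN_1/dN_0\in(0,\infty)$, $B_n=\{1/n\le f\le n\}$ and $G=(g,fg)$. Then $\int G\,dN_0=0$.

Suppose $N\le N_0$ is a non-zero measure with $\int G\,dN=0$. We claim that some function $0\le\phi\le1$ vanishes outside some $B_n$ and satisfies
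$$\int\phi G\,dN=0,\qquad\int\phi\,dN\ge\frac14\int dN.$$
Write $\Lambda\varphi=\int\varphi G\,dN$. Let $V_n$ be the image under $\Lambda$ of the bounded functions that vanish outside $B_n$. These subspaces of $\mathbb R^{2d}$ increase, so they are constant from some $n_0$ on. Choose a linear right inverse $S$ of $\Lambda$, from $V_{n_0}$ to the bounded functions that vanish outside $B_{n_0}$. By dominated convergence $\Lambda1_{B_n}\to0$, so $S\Lambda1_{B_n}\to0$ uniformly. Hence $\phi=(1_{B_n}-S\Lambda1_{B_n})/2$ proves the claim for large $n$.

Apply the claim to $N_0$, then to the remainder $(1-\phi)N_0$, and so on. The remaining mass tends to zero. We obtain $N_0=\sum_kD_k$, where each $D_k$ is non-zero, is carried by some $B_{n_k}$, and integrates $G$ to zero. Also $N_1=\sum_kfD_k$.

For each $k$, put $\alpha=1/(2n_k)$ and $\beta=2n_k$, and define
$$D_k^-=\frac{\beta-f}{\beta-\alpha}D_k,\qquad D_k^+=\frac{f-\alpha}{\beta-\alpha}D_k.$$
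These are non-zero positive measures that integrate $g$ to zero. They satisfy $D_k=D_k^-+D_k^+$ and $fD_k=\alpha D_k^-+\beta D_k^+$. Their normalizations are the required $K_u$. ∎

*Necessity.* Given a compatible law, let
$$Q=\int P_a(dy,dw\mid u)\,\nu_{1-a}(du).$$
Since $\nu_0\sim\nu_1$, we have $Q\sim P_a$. By Assumption 2(i), its $W$-marginal is $p_{1-a}$. By Assumption 1, $E_Q[Y]=\psi_a$. Thus $\psi_a\in J_a$. Integrating the bridge equation of arm $a$ against $\nu_a$ and $\nu_{1-a}$ gives $\int h_a\,dp_a=\mu_a$ and $\int h_a\,dp_{1-a}=\psi_a$. Thus $\psi_a\in I_a$.

*Sufficiency.* For $a=0,1$, let $\psi_a\in I_a\cap J_a$, with witnesses $h_a$ and $Q_a$. Define
$$N_b(dw,dy_0,dy_1)=p_b(dw)\,P_b(dy_b\mid w)\,Q_{1-b}(dy_{1-b}\mid w).$$
We have $p_0\sim p_1$, and $Q_a(\cdot\mid w)\sim P_a(\cdot\mid w)$ for almost every $w$. Hence $N_0\sim N_1$. The pair $(y_a,w)$ has law $P_a$ under $N_a$ and law $Q_a$ under $N_{1-a}$. It follows that
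$$g=\big(y_0-h_0(w),\ y_1-h_1(w)\big)$$
has mean zero under both measures.

Apply Lemma 2. Draw $A$ from its observed law, then $U$ from $\nu_A$, and then $(W,Y^{(0)},Y^{(1)})$ from $K_U$. Set $Y=Y^{(A)}$. The triple is independent of $A$ given $U$, and positivity holds because all weights are positive. The bridge equations say that $\int g\,dK_u=0$. Given $A=b$, the triple has law $N_b$. So the observed law is reproduced and the counterfactual means are $\psi_0$ and $\psi_1$.

*Endpoints.* The sets $I_a$ and $J_a$ are convex, and they intersect because a compatible law exists. It suffices to find the endpoints of each.

An element $\int hv_a\,dp_a$ of $I_a$ lies between $\mu_a\operatorname{ess\,inf}v_a$ and $\mu_a\operatorname{ess\,sup}v_a$. Both limits are approached by $h=\mu_a1_B/p_a(B)$, with $B$ of the form $\{c\le v_a\le c'\}$.

Every element of $J_a$ lies between $\int\underline y_a\,dp_{1-a}$ and $\int\overline y_a\,dp_{1-a}$. Fix a witness $Q^\circ$ of one element. If $Q\ll P_a$ has $W$-marginal $p_{1-a}$ and a finite mean, then mixing it with $Q^\circ$ shows that $E_Q[Y]$ is in the closure of $J_a$.

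For the lower endpoint, take $Q(\cdot\mid w)=P_a(\cdot\mid w,\ Y\le\underline y_a(w)+1/n)$ and let $n\to\infty$. For the upper endpoint, take
$$Q(\cdot\mid w)=P_a\big(\cdot\mid w,\ Y\ge\min\{\overline y_a(w),n\}-1/n\big)$$
at those $w$ where this law has mean at most $k$, and $Q^\circ(\cdot\mid w)$ elsewhere. Let $k\to\infty$ and then $n\to\infty$. ∎

### Proof of Theorem 2

*Necessity.* Given a compatible law, let $T=(d\nu_1/d\nu_0)(U)$. Assumption 3 gives $E_0[q_0(Z)\mid Y,U]=T$ and $E_1[q_1(Z)\mid Y,U]=1/T$. These and the definition of $T$ imply (3). Also,
$$\psi_0=\int E_0[Y\mid u]\,\nu_1(du)=E_0[YT]=E_0[Yq_0(Z)],$$
and symmetrically for $\psi_1$.

*Sufficiency.* Suppose (3) holds. Given $A=b$, draw $U=(T,Y^{(0)},Y^{(1)})$ from
$$P_b(T\in dt)\,P_0(dy_0\mid t)\,P_1(dy_1\mid t).$$
Set $Y=Y^{(b)}$ and draw $Z$ from $P_b(dz\mid Y,T)$. This reproduces the observed law. The potential outcomes are functions of $U$, so the independences in Assumptions 1 and 3(i) hold. The last condition in (3) gives $d\nu_1/d\nu_0=T$, and hence positivity. The first two conditions are then the bridge equations.

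*Finite alphabets.* Start from a compatible law. For a non-negative vector $e$, let $|e|$ be the sum of its entries. For almost every $u$, the vector
$$e(u)=\big(P_0(Z=\cdot\mid u),\ T(u)P_1(Z=\cdot\mid u)\big)$$
lies in the cone
$$C=\Big\{(e_0,e_1)\ge0:\ \sum_zq_a(z)e_a(z)=|e_{1-a}|,\ a=0,1\Big\}.$$
Two equations cut $C$ from an orthant. It is therefore generated by finitely many non-zero vectors $e^j$, each with at most three non-zero entries. If one half of a vector in $C$ vanishes, so does the other. Thus both halves of $e^j$ are non-zero, and one of them has a single non-zero entry. Consequently $t_j=|e_1^j|/|e_0^j|$ equals some $q_0(z)$ or some $1/q_1(z)$.

By triangulating $C$, write $e(u)=\sum_j\lambda_j(u)e^j$ with measurable $\lambda_j\ge0$. In arm $a$, give $(U,j,Z,Y)$ the law
$$\nu_0(du)\,\lambda_j(u)\,e_a^j(z)\,P_a(dy\mid u).$$
This extends $P_a$. Given $(U,j,Y)$, the mean of $q_a(Z)$ is $|e^j_{1-a}|/|e^j_a|$. The density of $(U,j)$ in arm $1$ relative to arm $0$ is $t_j$. So the variable $t_j$ satisfies (3). ∎

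### Proof of Corollary 2

Under (3), $E_0[T]=E_1[1/T]=1$. Moreover, $T\in[\underline q_0,\overline q_0]$ in arm $0$ and $1/T\in[\underline q_1,\overline q_1]$ in arm $1$. The two laws of $T$ are equivalent, so both inclusions hold in both arms. Conditioning (3) on $Y$ gives (4).

Conversely, assume (4) with two-valued $q_a$. Put
$$t^-=\max\{\underline q_0,\,1/\overline q_1\},\qquad t^+=\min\{\overline q_0,\,1/\underline q_1\}.$$
Then $0<t^-\le1\le t^+<\infty$, and
$$E_0[q_0\mid Y]\in[t^-,t^+]\subseteq[\underline q_0,\overline q_0],\qquad E_1[q_1\mid Y]\in[1/t^+,1/t^-]\subseteq[\underline q_1,\overline q_1].$$

In arm $0$, draw $Y$ from its observed law. Given $Y$, draw $T\in\{t^-,t^+\}$ with mean $E_0[q_0\mid Y]$. Given $(Y,T)$, draw $V\in\{\underline q_0,\overline q_0\}$ with mean $T$. A law on two given points is determined by its mean, so $(Y,V)$ has the law of $(Y,q_0(Z))$. Finally, draw $Z$ from $P_0(dz\mid Y,\,q_0(Z)=V)$. This gives the first condition in (3). The same construction in arm $1$, with $1/T$ in place of $T$, gives the second.

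Both $tP_0(T\in dt)$ and $P_1(T\in dt)$ are probability laws on $\{t^-,t^+\}$ under which $1/t$ has mean one. They are therefore equal, which is the third condition. ∎

### Proof of Theorem 3

The non-negative functions of a binary $Z$ with mean one in arm $a$ are exactly
$$q_a(Z)=1-t_a+t_a\frac{1\{Z=z_a\}}{r_a},\qquad z_a\in\{0,1\},\quad t_a\in[0,1].$$
For such a function, $E_a[Yq_a]=\mu_a+t_a\Delta_a$, $\underline q_a=1-t_a$ and $\overline q_a=1+t_a/o_a$. The essential extremes of $E_a[q_a\mid Y]$ are $1-t_ab_a$ and $1+t_ac_a$. By Corollary 2, $q$ is admissible exactly when, for $a=0,1$,
$$(1-t_ab_a)(1+t_{1-a}/o_{1-a})\ge1\ge(1+t_ac_a)(1-t_{1-a}).$$
With $s_a=1/t_a\in[1,\infty]$, these inequalities become
$$s_a\ge b_a(1+o_{1-a}s_{1-a}),\qquad s_a\ge c_a(s_{1-a}-1).$$
Together with $s_a\ge1$, this is $s_a\ge F_a(s_{1-a})$.

Both functions $F_a$ are non-decreasing. So a finite $s_a$ belongs to a feasible pair if and only if $s_a\ge F_a(F_{1-a}(s_a))$. Expanding the maxima and dividing by $s_a$ gives (5). ∎

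### Proof of Theorem 4

*Parts (a) and (b).* Since $\psi_a=E_a[m_a(Z)q_a(Z)]$ and $q_a\ge0$ has mean one, $\psi_a$ lies between the essential extremes of $m_a$.

Take any sets $B_a$ with $r_a=P_a(Z\in B_a)\in(0,1)$. Let $q_a$ equal $(1-r_{1-a})/r_a$ on $B_a$ and $r_{1-a}/(1-r_a)$ elsewhere. Each $q_a$ has mean one, and the values of $q_1$ are the reciprocals of those of $q_0$. So (4) holds, and $\Psi$ contains the point with coordinates
$$\psi_a=(1-r_{1-a})E_a[Y\mid Z\in B_a]+r_{1-a}E_a[Y\mid Z\notin B_a].\tag{8}$$
Taking singletons proves (b).

For (a), choose each $B_a$ inside a set where $m_a$ is near the desired essential extreme, and let $r_0,r_1\to0$. The last term in (8) is at most $r_{1-a}\mu_a/(1-r_a)$, which tends to zero. Thus any pair of extremes is approached simultaneously, and Lemma 1 applies.

*Part (c).* We use Proposition 3.2 of Ezra et al. (2024), which extends Feige (1998). Fix $L>1$ and $0<\epsilon'<1/e$. The input is an integer $k$ and a family of subsets of a finite universe, each containing a fraction $1/k$ of it. It is NP-hard to distinguish the following cases:

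- Some $k$ sets cover the universe.
- Any $\beta k$ sets with $\beta\le L$ cover at most a fraction $1-e^{-\beta}+\epsilon'$ of it.

Fix a small rational $\eta>0$, and take $L=2/\eta$ and $\epsilon'<e^{-L}$. In the first case the $k$ sets are disjoint. In the second, every cover uses more than $Lk$ sets. Add one new element to the universe and its singleton to the family. We obtain non-empty sets $S_1,\dots,S_n\subseteq\{1,\dots,m\}$, with some element lying in exactly one set, for which it is NP-hard to distinguish:

- **Yes:** some subfamily partitions the universe.
- **No:** every cover has total size at least $m/\eta$.

*The table.* In arm $1$, let $Y=Z\in\{0,1\}$ with $P_1(Z=0)=\delta$. For arm $0$, put
$$\omega=\frac{\eta}{\sum_j|S_j|},\qquad\delta'=(1-\eta)\delta.$$
Choose distinct, equally spaced values $y_1^+,\dots,y_n^+\in[1-\eta,1]$ and $y_1^-,\dots,y_m^-\in[0,\eta]$. With $Z\in\{0,\dots,n\}$, the non-zero probabilities of $(Y,Z)$ are
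$$P_0(y_j^+,j)=(1-\delta')\omega|S_j|,\qquad P_0(y_i^-,j)=\delta'\omega\quad(i\in S_j),\qquad P_0(y_i^-,0)=\frac{1-\eta}m.$$
They sum to one. We have $P_0(Z\ne0)=\eta$, $\mu_0\le2\eta$, $m_0(0)\le\eta$, and $m_0(j)=1-\delta+O(\eta)$ for $j\ge1$. Here and below the implied constants are absolute. Since $\delta\le1/2$,
$$\psi^{\rm out}=1-\delta+O(\eta),\qquad\psi^{\rm in}=(1-\delta)^2+O(\eta).$$

*Yes instances.* Let $\mathcal C$ index a partition. In arm $0$, let $G$ be the event that $Y=y_j^+$ for some $j\in\mathcal C$. Its probability is $\sigma=(1-\delta')\omega m\le\eta$. Put
$$t=\frac{1-\delta}{\sigma}\le\frac1{\omega m},\qquad t'=\frac\delta{1-\sigma}\ge\delta.$$
In arm $0$, let $T=t$ on $G$ and $T=t'$ elsewhere. In arm $1$, let $T=t$ if $Z=1$ and $T=t'$ otherwise, and let $q_1(Z)=1/T$. The last two conditions in (3) hold.

For $j\ge1$, set $q_0(j)=t$ if $j\in\mathcal C$ and $q_0(j)=t'$ otherwise. Set
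$$q_0(0)=t'-(t-t')\delta\omega m\ \ge\ t'-\delta\ \ge\ 0.$$
When $Y=y_j^+$ we have $q_0(Z)=T$. Each element $i$ lies in exactly one set of $\mathcal C$, so
$$E_0\big[\{q_0(Z)-t'\}1\{Y=y_i^-\}\big]=\delta'\omega(t-t')-(1-\eta)\delta\omega(t-t')=0.$$
Thus the first condition in (3) also holds. For this admissible pair, $\psi_0=E_0[YT]\ge(1-\eta)(1-\delta)$.

*No instances.* Take any $q$ and $T$ satisfying (3). In arm $1$, $Z$ is a function of $Y$, so $T=1/q_1(Z)$. Hence $T$ takes at most two values, the same in both arms. If it is constant, then $T=1$ and $\psi_0=\mu_0\le2\eta$.

Otherwise, label its values $t,t'$ so that $G=\{T=t\}$ has $P_0(G)\le1/2$. Both values have $P_1$-probability at most $1-\delta$. Therefore
$$\psi_0=P_1(T=t)E_0[Y\mid G]+P_1(T=t')E_0[Y\mid G^c]\le(1-\delta)E_0[Y\mid G]+4\eta.\tag{9}$$

Let $g=(q_0-t')/(t-t')$, so that $E_0[g(Z)\mid Y,T]=1_G$. Since $Y=y_j^+$ forces $Z=j$, we have $g(j)\in\{0,1\}$ for $j\ge1$. Let $\mathcal C=\{j\ge1:g(j)=1\}$. Let $d_i$ count the sets of $\mathcal C$ that contain $i$, and put $N=\sum_id_i=\sum_{j\in\mathcal C}|S_j|$. Then
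$$P_0(G,\ Y\ge1-\eta)=(1-\delta')\omega N,\qquad P_0(G,\ Y=y_i^-)=\delta'\omega(d_i-\kappa),$$
where $\kappa=-(1-\eta)g(0)/(m\delta'\omega)$ does not depend on $i$.

These probabilities are non-negative, so $\kappa\le\min_id_i$. If $\mathcal C$ is not a cover, then $\kappa\le0$. If it is a cover, the added element gives $\kappa\le1$, and $m\le\eta N$. In both cases $m\kappa\le\eta N$. Hence
$$P_0(G)=\omega(N-\delta'm\kappa)\ge(1-\eta)\omega N,\qquad E_0[Y\mid G]\le\eta+\frac{1-\delta'}{1-\eta}.$$
The last inequality also holds when $N=0$, since then $Y\le\eta$ on $G$. By (9), $\psi_0\le(1-\delta)^2+O(\eta)$.

The table is computable in polynomial time, and a sufficiently small fixed $\eta$ proves the claim. At $\delta=1/2$ the gap between the two cases tends to $1/4$, which gives the constant $1/8$. ∎

### Proof of Theorem 5

(a) Given a compatible law, let $T=(d\nu_1/d\nu_0)(U)$. Since $W\perp Z\mid A,U$, condition (3) holds with $W$ in place of $Y$. The outcome bridge equation gives $E_a[h_a(W)]=\mu_a$ and
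$$\psi_0=E_0[YT]=E_0[h_0(W)T]=E_0[h_0(W)q_0(Z)].$$
The argument for $\psi_1$ is symmetric.

Conversely, given $h$ and $q\in\mathcal Q$, use the construction of Theorem 2 with $W$ in place of $Y$. It gives $U=(T,W_0,W_1)$ and $W=W_A$. Setting $Y^{(a)}=h_a(W_a)$ yields the required law.

(b) For a compatible law, the pairs $\big(P_0(\cdot\mid u),\,T(u)P_1(\cdot\mid u)\big)$ have the stated properties, and their $\nu_0$-mean is $(P_0,P_1)$. The mean of an integrable random vector lies in the convex hull of any set that contains it almost surely. The properties are invariant under positive scaling, so Carathéodory's theorem for cones gives the stated number of summands.

Conversely, discard zero pairs. The last equation then forces both tables in each pair to be non-zero. Let $U$ index the pairs, with $P_a(y,w,z,U=u)=R_a^u(y,w,z)$. Set $Y^{(A)}=Y$ and draw $Y^{(1-A)}$ from $P_{1-A}(dy\mid U)$. Assumption 1 holds, and the stated properties are Assumption 4.

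(c) If $W=Y$, then $h_a(w)=w$ is an outcome bridge function, and Assumption 4 reduces to Assumption 3. Apply Theorem 4(c). ∎

### Proof of Theorem 6

The necessity argument of Theorem 1 applies with $M$ in place of $U$, since $E_Q[Y]=\psi_a$ now holds by definition. It uses the bridge function only in arm $a$. So the bounds are valid.

For sharpness, take the law of $(A,U,W,Y)$ constructed in that theorem and rename $U$ as $M$. If no bridge function is assumed in arm $0$, use $Q_0(dy\mid w)=P_0(dy\mid w)$ and omit the first coordinate of $g$. Combine the strata as in Lemma 1, now keeping a selected law only where the relevant $\psi_a(x)$ are at most $k$. This gives laws of $(X,A,M,W,Y)$ that satisfy Assumption 5, induce the observed law, and approach the desired endpoints.

Each such law is generated by structural equations with independent errors, in the order $X,A,M,W,Y$. The equation for $W$ omits $A$, because $W\perp A\mid X,M$. This is a mediation model without hidden confounding.

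For the front-door model, introduce a hidden variable $U$ such that $(U,X)$ has the observed law of $(A,X)$. Set $A=U$, and use $U$ in place of $A$ in the equation for $Y$. The law of $(X,A,M,W,Y)$ is unchanged. Treatment now affects $Y$ only through $M$, and $U$ does not enter the equation for $M$. This is a front-door model. ∎
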